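# Lifting tame coverings of metrized complexes with Hensel's lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the lifting theorem of Amini, Baker, Brugallé and Rabinoff, including the classification of the lifts and of their automorphisms. At each vertex we lift one minimal polynomial arbitrarily. Hensel's lemma and a determinant show that the resulting cover has the form $s^d=t$ along every branch, and these equations extend it to the whole curve. The proof uses no fundamental groups, deformation theory or formal patching, and it does not apply the semistable reduction theorem to the cover.

## 1. Introduction

Let $K$ be an algebraically closed field, complete for a nontrivial non-Archimedean valuation, with valuation ring $R$ and residue field $k$. Let $(X,V\cup D)$ be a triangulated punctured $K$-curve with skeleton $\Sigma$. Let $\Sigma'\to\Sigma$ be a tame covering of metrized complexes, and put $G=\operatorname{Aut}_\Sigma(\Sigma')$. The definitions are recalled in §2.

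We shall see that each finite vertex $x'$ of $\Sigma'$ has a canonical local lift $Y_{x'}$. A finite edge $e'$ of $\Sigma'$, with expansion factor $d_{e'}$, then determines two annuli, one in the local lift at each of its ends. A *gluing datum* is a choice, for every $e'$, of an $X$-isomorphism between these two annuli. The group $G$ acts by conjugation on the set $\mathcal G$ of gluing data.

**Theorem** ([ABBR, Theorem B; precisely, Theorems 7.4, 7.7 and 7.10]).

1. *The lifts of $\Sigma'$, up to $X$-isomorphisms inducing the identity on $\Sigma'$, are in canonical bijection with $\mathcal G$. This set has $\prod_{e'}d_{e'}$ elements, so lifts exist and are finite in number. No nontrivial $X$-automorphism of a lift induces the identity on $\Sigma'$.*
2. *Two lifts are $X$-isomorphic if and only if their gluing data lie in the same $G$-orbit. The group $\operatorname{Aut}_X(X')$ of a lift $X'$ is the stabilizer of its gluing datum.*
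3. *The set $\mathcal G$ is a torsor under $E=\prod_{e'}\mu_{d_{e'}}$. The subgroup $G^0\subset G$ acting trivially on the graph acts on $\mathcal G$ through a homomorphism $\rho:G^0\to E$. Up to $X$-isomorphisms inducing the identity on the graph, the lifts form a torsor under $\operatorname{coker}\rho$, and each has automorphism group $\ker\rho$.*

The cover need not be Galois, and its degree may be divisible by $\operatorname{char}k$.

### Previous proofs

Saïdi [Sa] proved a version over complete discrete valuation rings, using tame fundamental groups. Wewers [We] proved one over complete Noetherian local rings, using deformation theory.

The theorem above is due to [ABBR]. Its main step is a local lifting theorem [ABBR, Theorem 6.18]. To prove it, they compactify a neighbourhood of a vertex, algebraize a smooth formal model, and apply Grothendieck's specialization theory for the tame fundamental group [SGA1, XIII]. They then analyse the resulting cover using semistable reduction and their theory of morphisms of skeleta. Helminck [He] upgrades the theorem to an equivalence of categories, with this local theorem as an input. Brezner and Temkin [BT] treat minimally wild covers, without fixing $X$.

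There are two other standard ways to lift tame covers. The local–global principle ([Ga], [GM]; see [Ob, §3]) combines lifting of étale covers, formal patching and Grothendieck's existence theorem. Logarithmic geometry lifts Kummer étale covers of the special fibre; see [AHLS] for non-discrete valuations.

### What is new

The contribution is the proof. It quotes no theorem on lifting covers. Its main step, Proposition 2, writes down the cover near a vertex together with its decomposition into discs and annuli, so the geometry of the cover need not be recovered afterwards. The same Hensel lemma gives uniqueness.

Apart from generalities on finite morphisms and Laurent series, we use only the facts about a single triangulated curve that serve to define its metrized complex. No result of [ABBR] is used. Loop edges, which are excluded in [ABBR, Theorems 7.4 and 7.10], are allowed throughout.

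The ingredients are classical. Hensel's lemma at a point of an analytic space is due to Berkovich [Be2, §2.3; cf. Theorem 3.4.1]. For the ring $\mathcal R_t$ below it is familiar from $p$-adic differential equations ([Ma]; [Ke, §3.5]). We reprove both cases. Filling in a cover with Kummer covers is the idea of the patching proofs, including that of [ABBR]. The numbers $q_{e'}$ below correspond to Wewers's deformation data.

## 2. Definitions and standard facts

We identify curves with their Berkovich analytifications, and use the following generalities [Be1, Ch. 3; Be2, §§1–2].

- Finite morphisms correspond to coherent sheaves of algebras.
- Finite analytic covers of a proper curve, and morphisms between them, are algebraic (GAGA).
- At a type 2 point $x$ of a smooth curve, the local ring $\mathcal O_x$ is a dense subfield of $\mathcal H(x)$. The residue field of its valuation ring $\mathcal O_x^\circ$ is the function field of a smooth proper $k$-curve $C_x$.

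### Triangulated curves

A *triangulated punctured curve* $(X,V\cup D)$ consists of a smooth proper connected curve $X$, a finite set $V$ of type 2 points, and a finite set $D\subset X(K)$. One requires that $X\setminus V$ be a disjoint union of open discs and finitely many open annuli, and that the points of $D$ lie in distinct discs. We call these discs and annuli the *pieces*. A disc is *marked* if it meets $D$.

A disc has one end and an annulus has two. Write $B_a$ for the piece with end $a$. A *coordinate at $a$* is an isomorphism $t$ from $B_a$ onto $\{|t|<1\}$ or $\{|\pi|<|t|<1\}$ such that $|t|\to1$ at $a$. On a marked disc we require $t$ to vanish at the point of $D$. A *collar* of $a$ is a subannulus $\{r<|t|<1\}$. Write $\eta_r$ for the Gauss point of radius $r$.

We use three standard facts.

**(T1)** [BPR, §§3–4] As $r\to1$, the points $\eta_r$ converge to a point $x\in V$. We say that $a$ is an end *at* $x$. A basis of open neighbourhoods of $x$ is formed by the *stars*
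$$U=\{x\}\sqcup\bigsqcup_{a\text{ at }x}U_a ,$$
where $U_a=B_a$ for all but finitely many unmarked discs, and $U_a$ is a collar for the remaining ends.

**(T2)** [BPR, Theorem 5.15] The ends at $x$ are identified with the points of $C_x(k)$ by the following rule. If $f$ is a rational function with $|f(x)|=1$, then $|f|=|t|^{\operatorname{ord}_a\bar f}$ on a small collar of $a$.

**(T3)** (Newton polygons; see [BPR, §2].) An invertible function on $\{r<|t|<1\}$, where $0\le r<1$, has the form $\lambda t^m(1+h)$ with $\lambda\in K^\times$ and $|h|<1$ everywhere. If $t$ is a coordinate, $|\lambda|=1$, and $|h|<1$ on the piece, then $\lambda t(1+h)$ is a coordinate at the same end. Under $t\mapsto t^d$, the only preimage of $\eta_r$ is $\eta_{r^{1/d}}$.

The *skeleton* $\Sigma$ consists of $V$, $D$, and the Gauss points of the annuli and marked discs. As a metrized complex, it carries the curves $C_x$, on which the ends of annuli and marked discs are the *marked points*. A marked disc gives an infinite edge. An annulus $\{|\pi|<|t|<1\}$ with ends $a,a^*$ gives a finite edge $e=\{a,a^*\}$ of length $\operatorname{val}\pi$.

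### Tame coverings and lifts

A *tame covering* $\Sigma'\to\Sigma$ is a connected metrized complex over $\Sigma$ of the following form.

- Each finite vertex $x'$ lies over some $x\in V$ and carries a finite morphism $C_{x'}\to C_x$ of smooth proper connected curves. The marked points of $C_{x'}$ are the preimages of those of $C_x$.
- The ramification index $d_b$ at every $b\in C_{x'}(k)$ is invertible in $k$, and $d_b=1$ if $b$ is unmarked.
- The points over the ends of a finite edge $e=\{a,a^*\}$ are paired into finite edges $e'=\{b,b^*\}$ with $b\mapsto a$ and $b^*\mapsto a^*$. They satisfy $d_b=d_{b^*}=:d_{e'}$ and $\ell(e')=\ell(e)/d_{e'}$. Every other marked point $b$ carries an infinite edge with expansion factor $d_b$.

This is the definition in [ABBR]. Their condition "generically étale" says, by Riemann–Hurwitz, that $\sum_{b\text{ unmarked}}(d_b-1)=0$ on each $C_{x'}$.

A *lift* is a finite morphism $\phi:X'\to X$, branched only over $D$, such that $(X',\phi^{-1}(V)\cup\phi^{-1}(D))$ is a triangulated punctured curve with skeleton $\phi^{-1}(\Sigma)$. It comes with an identification of this skeleton with $\Sigma'$ as a metrized complex over $\Sigma$.

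## 3. Hensel's lemma

Let $\mathcal R_t$ be the ring of Laurent series $\sum_{i\in\mathbb Z}f_it^i$ with all $f_i\in R$ that converge on some collar. Convergence forces $f_i\to0$ as $i\to-\infty$. We therefore have three surjective reduction maps $A\to\bar A$:
$$\mathcal O_x^\circ\to k(C_x),\qquad \mathcal R_t\to k((t)),\qquad R[[t]]\to k[[t]].$$
By a *domain* we mean, respectively, an open neighbourhood of $x$, a collar, or the whole open unit disc. In each case:

- **(i)** an analytic function with $|f|\le1$ on a domain belongs to $A$;
- **(ii)** if $f\in A$ and $\bar f=0$, then $|f|<1$ on some domain.

For $\mathcal O_x^\circ$ this is clear. For the other two rings, use that the maximum of $|f|$ on $\{|t|=r\}$ is $\max_i|f_i|r^i$. Only (ii) for $\mathcal R_t$ needs comment. Suppose that all $|f_i|<1$, and fix a radius $r_0$ at which $f$ converges. For all but finitely many $i$, we have $|f_i|r^i<1$ for every $r\in[r_0,1)$. For the remaining $i$, this holds once $r$ is near $1$.

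**Lemma 1.** *Let $A$ be one of these rings.*

*(a) An element of $A$ whose reduction is a unit is a unit.*

*(b) Let $P\in A[T]$, and let $\bar y\in\bar A$ be a root of $\bar P$ such that $\bar P'(\bar y)$ is a unit. Then $\bar y$ lifts to a unique root of $P$ in $A$.*

*Proof.* (a) Since reduction is surjective, it suffices to invert $1+f$ when $\bar f=0$. By (ii), $|1+f|=1$ on a domain. By (i), the inverse lies in $A$.

(b) Choose any lift $y_0$ of $\bar y$ and put $\varepsilon=-P(y_0)/P'(y_0)$, so that $\bar\varepsilon=0$. Taylor expansion gives
$$P(y_0+\varepsilon w)=P(y_0)\bigl(1-w+H(w)\bigr),\qquad H\in\varepsilon A[w].$$
By (ii), there is a domain on which all coefficients of $H$ have absolute value less than $1$. On each affinoid in this domain, $w\mapsto1+H(w)$ is a contraction of the closed unit ball for the supremum norm. The unique fixed points glue to a function $w$, which lies in $A$ by (i). Then $y_0+\varepsilon w$ is a root.

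If $y_1,y_2$ both lift $\bar y$, then $P(y_1)-P(y_2)=(y_1-y_2)g$ with $\bar g=\bar P'(\bar y)$. Uniqueness follows from (a). ∎

### Reducing a coordinate

Let $t$ be a coordinate at an end $a$ at $x$. A germ $f\in\mathcal O_x^\circ$ has an expansion $\sum f_it^i$ on a collar. Letting $r\to1$ in $|f_i|r^i\le|f(\eta_r)|$ gives $|f_i|\le|f(x)|$. So expansion maps $\mathcal O_x^\circ$ to $\mathcal R_t$ and induces an embedding $k(C_x)\to k((t))$.

By (T2), this embedding carries $\operatorname{ord}_a$ to the $t$-adic valuation. Hence there is a unique uniformizer $\bar t$ of the completed local ring $\widehat{\mathcal O}_{C_x,a}$ such that $\bar f=\sum\bar f_i\,\bar t^{\,i}$ for all $f\in\mathcal O_x^\circ$.

Suppose that a morphism $g$, defined near a vertex $x'$ of a triangulated curve, sends $x'$ to $x$. Suppose also that it maps a collar of an end $b$, with coordinate $s$, into a collar of $a$. For $|\zeta|=1$ and $d\ge1$, substituting in the expansions gives
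$$g^*t=\zeta s^d\quad\Longrightarrow\quad \bar g(b)=a\ \text{ and }\ \bar g^*\bar t=\bar\zeta\,\bar s^{\,d},\tag{1}$$
where $\bar g$ is the map of residue curves.

### Choices

Fix a coordinate $t_a$ at each end of $X$, such that $t_at_{a^*}$ is a constant $\pi_e\in K$ for each finite edge $e=\{a,a^*\}$. For each $b\in C_{x'}(k)$ over $a$, fix a uniformizer
$$\sigma_b\in\widehat{\mathcal O}_{C_{x'},b}\qquad\text{with}\qquad\sigma_b^{d_b}=\bar t_a .$$
It exists because $d_b$ is invertible in $k$. Put
$$Q=\prod_{e'}\{q\in K: q^{d_{e'}}=\pi_e\},$$
where $e'$ runs over the finite edges of $\Sigma'$ and $e$ is its image. For $d$ invertible in $k$, we identify $\mu_d(K)$ with $\mu_d(k)$.

## 4. Existence

Let $x'$ be a finite vertex of $\Sigma'$ over $x$. The extension $k(C_{x'})/k(C_x)$ is separable, say of degree $n$. Choose a primitive element $\bar y$, with minimal polynomial $\bar P$. Let $P\in\mathcal O_x^\circ[T]$ be **any** monic lift of $\bar P$. Over a star $U$ on which the coefficients are defined, put
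$$Z_{x'}=\{P(y)=0\}\subset U\times\mathbb A^1 .$$
This space is finite over $U$.

Since $\bar P$ is irreducible, $P$ is irreducible over $\mathcal H(x)$. So $Z_{x'}$ has a single point over $x$, which we also call $x'$, and $[\mathcal H(x'):\mathcal H(x)]=n$. The residue field of $\mathcal H(x')$ contains $k(C_x)[T]/(\bar P)=k(C_{x'})$, and equals it by comparing degrees.

For $b\in C_{x'}(k)$, let $s_b$ be a variable, and let $\bar y_b\in k((s_b))$ be the series with $\bar y=\bar y_b(\sigma_b)$.

**Proposition 2.** *If $U$ is small enough, then over each $U_a$ the cover $Z_{x'}$ is isomorphic to the disjoint union of the covers*
$$s_b^{d_b}=t_a\qquad(b\in C_{x'}(k),\ b\mapsto a).$$
*On the component indexed by $b$, the function $y$ is a series $y_b\in\mathcal R_{s_b}$ with reduction $\bar y_b$.*

*Proof.* Fix $a$, write $t=t_a$, and regard $\mathcal R_{s_b}$ as an $\mathcal R_t$-algebra via $t=s_b^{d_b}$. Tensoring $k(C_{x'})$ with the completion of $k(C_x)$ at $a$ gives the product of its completions at the points $b$. That is,
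$$k((t))[T]/(\bar P)\longrightarrow\prod_{b\mapsto a}k((s_b)),\qquad T\mapsto(\bar y_b)_b,\tag{2}$$
is an isomorphism. Each $\bar y_b$ is a simple root of $\bar P$, so Lemma 1(b) lifts it to a root $y_b\in\mathcal R_{s_b}$ of $P$. We obtain an algebra homomorphism
$$\mathcal R_t[T]/(P)\longrightarrow\prod_{b\mapsto a}\mathcal R_{s_b},\qquad T\mapsto(y_b)_b.\tag{3}$$

Both sides are free of rank $n$ over $\mathcal R_t$, with bases $T^i$ $(0\le i<n)$ and $s_b^j$ $(0\le j<d_b)$. The determinant of (3) reduces to that of (2), so it is a unit by Lemma 1(a). Choose a collar $U_a$ over which the coefficients of $P$, the $y_b$ and the inverse of the determinant converge. Over this collar, (3) is the required isomorphism.

To obtain a star, we must be able to take $U_a=B_a$ for almost all $a$. For all but finitely many $a$, the piece $B_a$ is an unmarked disc on which the coefficients of $P$ are defined, and the discriminant of $\bar P$ does not vanish at $a$. Then all $d_b=1$ and $P\in R[[t]][T]$. The roots $\bar y_b$ lie in $k[[t]]$ and have distinct constant terms. The same argument now works over $R[[t]]$, since the determinant is the Vandermonde determinant of the $y_b$. It gives the isomorphism over all of $B_a$. ∎

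**Proposition 3.** *For every $q\in Q$ there is a lift $X_q$, with a coordinate $s_b$ at each end $b$, such that*
$$s_b^{d_b}=t_a,\qquad\bar s_b=\sigma_b,\qquad s_bs_{b^*}=q_{e'}\ \text{ for each finite edge }e'=\{b,b^*\}.$$

*Proof.* Define a finite cover $W$ of $X\setminus V$ as follows. Over a disc $B_a$, take one disc $s_b^{d_b}=t_a$ for each point $b$ over $a$. Over the annulus of an edge $e$, take one annulus
$$\{s_bs_{b^*}=q_{e'},\ |s_b|<1,\ |s_{b^*}|<1\}$$
for each $e'=\{b,b^*\}$ over $e$. Map it to $X$ by $t_a=s_b^{d_{e'}}$ and $t_{a^*}=s_{b^*}^{d_{e'}}$.

Choose disjoint stars at the points of $V$, small enough for Proposition 2 to apply to every $x'$. Together with $X\setminus V$, they form an open cover of $X$. The overlap is the disjoint union of the $U_a$, and there Proposition 2 identifies $\bigsqcup Z_{x'}$ with $W$. Gluing gives a finite morphism $\phi:X_q\to X$, which is algebraic by GAGA.

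We check that it is a lift. The complement of the type 2 points $x'$ in $X_q$ is $W$, a disjoint union of discs and finitely many annuli. Every $K$-point lies in $W$, so $X_q$ is smooth. For $b\in C_{x'}(k)$, the end labelled $b$ is at $x'$, because its small collars lie in the finite cover $Z_{x'}$, whose only point over $x$ is $x'$. Since $\Sigma'$ is connected, so is $X_q$. The points over $D$ lie in distinct discs. Thus $X_q$ is triangulated.

The equations and (T3) show that $\phi$ is branched only over $D$ and that the skeleton is $\phi^{-1}(\Sigma)$. They also show that the expansion factors are the $d_b$, and that $e'$ has length $\operatorname{val}q_{e'}=\ell(e)/d_{e'}$.

We have already identified the residue curve at $x'$ with $C_{x'}$, over $C_x$. Expansion along the end labelled $b$ extends expansion at $a$ and sends $y$ to $y_b$. On $k(C_{x'})=k(C_x)(\bar y)$ it therefore induces expansion in $\sigma_b$. So this end corresponds to the point $b$, and $\bar s_b=\sigma_b$. This identifies the skeleton with $\Sigma'$ as a metrized complex over $\Sigma$. ∎

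## 5. Classification

We first show that every lift has coordinates of this kind.

**Lemma 4.** *Let $X'$ be a lift, and let $b\in C_{x'}(k)$ lie over $a\in C_x(k)$. Then $B_b$ maps onto $B_a$, and there is a unique coordinate $s_b$ at $b$ with $s_b^{d_b}=t_a$ and $\bar s_b=\sigma_b$.*

*Proof.* The piece $B_b$ is a connected component of the preimage of a piece $B$ of $X$, so it maps onto $B$. Since punctures and skeleta correspond under $\phi^{-1}$, the two pieces are both annuli, both marked discs, or both unmarked discs. By (T1) and continuity, small collars of $b$ map into arbitrarily small collars of one end $c$ of $B$ at $x$.

Choose a coordinate $u$ at $b$, vanishing at a zero of $t_c$ if $B_b$ is a disc. By (T3), on a collar of $b$,
$$t_c=\lambda u^m(1+h),\qquad|h|<1.\tag{4}$$
Here $|\lambda|=1$ and $m\ge1$, because $|t_c|$ is less than $1$ and tends to $1$ with $|u|$. Applying (T2) on both curves gives $\operatorname{ord}_b=m\operatorname{ord}_c$ on $k(C_x)$. Hence $c=a$ and $m=d_b$.

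Formula (4) holds on all of $B_b$. For an annulus or a marked disc, apply (T3) to $B_b\setminus\phi^{-1}(D)$, where $t_a$ is invertible. In the marked case the bounded function $h$ extends across the centre. For an unmarked disc we have $m=1$, so $h=t_a/(\lambda u)-1$ is analytic on the disc. In both disc cases $|h|<1$ everywhere, by the maximum principle.

Since $m$ is invertible in $R$, the binomial series for $(1+h)^{1/m}$ converges. By (T3), $s=\lambda^{1/m}u(1+h)^{1/m}$ is a coordinate, and $s^m=t_a$. The other such coordinates are the $\zeta s$ with $\zeta\in\mu_m$. By (1), their reductions are the $m$ distinct $m$-th roots of $\bar t_a$. Exactly one of these is $\sigma_b$. ∎

For a finite edge $e'=\{b,b^*\}$ we have $(s_bs_{b^*})^{d_{e'}}=\pi_e$, so $s_bs_{b^*}$ is constant. Every lift thus has an invariant
$$q(X')=(s_bs_{b^*})_{e'}\in Q,\qquad\text{and}\qquad q(X_q)=q.$$

Define the *local lift* $Y_{x'}(X')$ by taking a star at $x'$ and prolonging each of its collars to a copy of the whole piece $B_b$. When $\Sigma$ has no loops, this is the open set $\{x'\}\cup\bigcup_bB_b$, the star-shaped lift of [ABBR]. For a loop, the annulus is taken twice, once for each end. One recovers $X'$ from its local lifts by identifying the two copies of each annulus through
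$$s_bs_{b^*}=q(X')_{e'}.\tag{5}$$

For $\alpha\in G$, both $\alpha^*\sigma_{\alpha b}$ and $\sigma_b$ are $d_b$-th roots of $\bar t_a$. Define $\zeta_b(\alpha)\in\mu_{d_b}$ by
$$\alpha^*\sigma_{\alpha b}=\zeta_b(\alpha)\,\sigma_b .$$

**Lemma 5.** *Let $X',X''$ be lifts and let $\alpha\in G$. For each $x'$ there is a unique $X$-isomorphism*
$$\alpha_{x'}:Y_{x'}(X')\to Y_{\alpha x'}(X'')$$
*inducing $\alpha:C_{x'}\to C_{\alpha x'}$. It maps $B_b$ to $B_{\alpha b}$, and $\alpha_{x'}^*s_{\alpha b}=\zeta_b(\alpha)s_b$.*

*Proof.* Let $x$ be the image of $x'$, and put $n=[k(C_{x'}):k(C_x)]$. By Lemma 4, the preimage in $X'$ of a star $U$ at $x$ is a disjoint union of stars, one at each point over $x$. The star $U'$ at $x'$ is thus finite over $U$. Counting the preimages of an unmarked disc shows that its degree is $n$. Hence $[\mathcal O_{X',x'}:\mathcal O_x]=n$. The same holds for the star $U''$ at $\alpha x'$ in $X''$.

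Choose a primitive element $\bar y$ of $k(C_{\alpha x'})/k(C_x)$, and a monic lift $P\in\mathcal O_x^\circ[T]$ of its minimal polynomial. By Lemma 1, $P$ has unique roots
$$y''\in\mathcal O^\circ_{X'',\alpha x'}\qquad\text{and}\qquad y'\in\mathcal O^\circ_{X',x'}$$
reducing to $\bar y$ and $\alpha^*\bar y$. Since $P$ is irreducible of degree $n$, these roots identify both local rings with $\mathcal O_x[T]/(P)$.

Any isomorphism inducing $\alpha$ must pull $y''$ back to $y'$, so its germ is unique. Conversely, $y''\mapsto y'$ is an isomorphism between the stalks at $x$ of two coherent algebras. After shrinking $U$, it extends to a $U$-isomorphism $g:U'\to U''$, and $g$ induces $\alpha$.

The map $g$ sends each component $U'_b$ of $U'\setminus\{x'\}$ onto a component $U''_c$, which lies over the same $U_a$ with the same degree. Then $(g^*s_c)^{d_b}=t_a=s_b^{d_b}$, so $g^*s_c=\zeta s_b$ for some $\zeta\in\mu_{d_b}$. By (1), $c=\alpha b$ and $\zeta=\zeta_b(\alpha)$. This formula extends $g$ to an isomorphism $B_b\to B_{\alpha b}$. The extension is unique by the identity principle. ∎

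*Proof of the Theorem.* Define an action of $G$ on $Q$ by
$$(\alpha q)_{\alpha e'}=\zeta_b(\alpha)\,\zeta_{b^*}(\alpha)\,q_{e'},\qquad e'=\{b,b^*\}.\tag{6}$$
It is an action because $\zeta_b(\alpha\beta)=\zeta_{\beta b}(\alpha)\zeta_b(\beta)$.

Every $X$-isomorphism between lifts induces some $\alpha\in G$. By Lemma 5, it is given on the local lifts by the maps $\alpha_{x'}$. Conversely, these maps glue exactly when they respect the identifications (5). Therefore:

> $(\ast)$ There is an $X$-isomorphism $X'\to X''$ inducing $\alpha$ if and only if $q(X'')=\alpha\,q(X')$, and it is then unique.

It remains to identify $Q$ with $\mathcal G$. By Lemma 5 with $\alpha=1$, the space $Y_{x'}$ is independent of the lift, up to a unique $X$-isomorphism inducing the identity on $C_{x'}$. This isomorphism preserves the $s_b$. So the set $\mathcal G$ of §1 is well defined, and $G$ acts on it by conjugation with the maps $\alpha_{x'}$. Each lift determines a gluing datum, namely its own identification of the two copies of each annulus. None of this depends on the choices in §3.

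In coordinates, the $X$-isomorphisms from the copy $B_b$ to the copy $B_{b^*}$ are exactly the maps $s_{b^*}=q_{e'}/s_b$ with $q_{e'}^{d_{e'}}=\pi_e$. This gives a bijection $\mathcal G\cong Q$ that takes the gluing datum of $X'$ to $q(X')$. By the formula in Lemma 5, it takes the action $\Theta\mapsto\alpha\Theta\alpha^{-1}$ to (6). ([ABBR] use $\alpha^{-1}\Theta\alpha$, which has the same orbits and stabilizers.) Parts 1 and 2 now follow from Proposition 3 and $(\ast)$.

For part 3, $Q$ is a torsor under $E$ by multiplication. On $\mathcal G$, this is composition with deck transformations of the annuli. An element $\alpha\in G^0$ fixes every marked point, so by (6) it acts as multiplication by
$$\rho(\alpha)=\bigl(\zeta_b(\alpha)\,\zeta_{b^*}(\alpha)\bigr)_{e'}.$$
This is the homomorphism of [ABBR], defined there as the quotient of the deck transformations induced at the two ends of $e'$. Indeed, multiplying $s_{b^*}$ by $\zeta$ multiplies $s_b$ by $\zeta^{-1}$. The $G^0$-orbits in $Q$ form a torsor under $\operatorname{coker}\rho$, and every stabilizer is $\ker\rho$. Part 3 follows from $(\ast)$. ∎

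## 6. Two remarks

**Unmarked ramification.** Suppose that the maps $C_{x'}\to C_x$ are tame but also branch at some unmarked points $a$. Add to $D$ one point of each such disc $B_a$, mark the points over $a$, apply the theorem, and forget the new punctures. As in [ABBR], this shows that every tame finite harmonic morphism to $\Sigma$ lifts to a finite morphism of triangulated punctured curves.

**An example with a loop.** Let $X=\mathbb G_m/\pi^{\mathbb Z}$, with one vertex and one loop. Let $\Sigma'$ have one vertex and one loop, with residue map $w\mapsto w^d$, where $d$ is invertible in $k$. We may take $\sigma_0=w$ and $\sigma_\infty=w^{-1}$. Then $G=\mu_d$ acts trivially on $Q$, since $\zeta_0\zeta_\infty=1$. So there are $d$ lifts up to $X$-isomorphism, each with automorphism group $\mu_d$. They are the $d$-th power maps $\mathbb G_m/q^{\mathbb Z}\to X$ with $q^d=\pi$.
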